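\documentclass[11pt]{amsart}
\calclayout
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\ins}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\OP}{OP}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\South}{South}
\DeclareMathOperator{\dg}{\mathtt{dg}}
\DeclareMathOperator{\leg}{\mathtt{leg}}
\DeclareMathOperator{\maj}{\mathtt{maj}}
\DeclareMathOperator{\coquinv}{\mathtt{coquinv}}
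\DeclareMathOperator{\rarm}{\widehat{\mathtt{arm}}}

\begin{document}

\title[A compact formula of optimal order]{A compact formula of optimal order for ASEP polynomials and permuted-basement Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mandelshtam expressed the Macdonald polynomial $P_\lambda$ as a sum over sorted non-attacking tableaux, and conjectured that the sum splits into the ASEP polynomials. We prove this conjecture. In $n$ variables, her formula and its later compressions all have at least $n^{\lambda_1-\lambda_n}$ terms. We give a signed formula for the ASEP polynomials whose terms are explicit products, and whose size is polynomial in $\lambda$ for fixed $n$. Its total size is the least possible up to a factor depending only on $n$, and such a factor is necessary.

The formula is a sum over Gelfand--Tsetlin patterns whose rows are rearranged. It holds for all permuted-basement Macdonald polynomials and for their interpolation analogs, where it refines the tableau formulas of Macdonald and Okounkov.
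\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and variables $X_n=\{x_1,\dots,x_n\}$. Partitions $\lambda=(\lambda_1,\dots,\lambda_n)$ may have zero parts, and $\alpha^+$ is the decreasing rearrangement of $\alpha\in\NN^n$. Cantini, de Gier, and Wheeler \cite{CGW} decomposed the symmetric Macdonald polynomial as
\begin{equation}\label{eq:split}
P_\lambda(X_n;q,t)=\sum_{\alpha^+=\lambda}f_\alpha(X_n;q,t).
\end{equation}
At $x_1=\dots=x_n=q=1$, the \emph{ASEP polynomials} $f_\alpha$ are proportional to the stationary probabilities of the multispecies asymmetric simple exclusion process on a ring. They are special cases of the \emph{permuted-basement Macdonald polynomials} $T_wE_\mu$ of \cite{Fer}, where $E_\mu$ is a nonsymmetric Macdonald polynomial and $T_w$ is a Hecke operator.

Much work has gone into shortening the formulas of Haglund, Haiman, and Loehr \cite{HHL} for these polynomials. Lenart \cite{Len} treated $P_\lambda$ for $\lambda$ with distinct parts. Corteel, Mandelshtam, and Williams \cite{CMW} gave a formula for $f_\alpha$ in terms of multiline queues, following Martin \cite{Mar}. Mandelshtam \cite[Theorem 1.1]{Man} proved that
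\begin{equation}\label{eq:Man}
P_\lambda=\sum_\sigma\wt(\sigma),\qquad
\wt(\sigma)=x^\sigma q^{\maj(\sigma)}t^{\coquinv(\sigma)}\prod_{\sigma(u)\ne\sigma(\South(u))}\frac{1-t}{1-q^{\leg(u)+1}t^{\rarm(u)+1}},
\end{equation}
summed over sorted non-attacking tableaux, and conjectured a refinement compatible with \eqref{eq:split}. Jin and Lin \cite{JL} have since found a formula with fewer terms when $\lambda$ has repeated parts. Compressions for $E_\mu$ are studied in \cite{JL,Ste}. For fixed $n$, the size of each of these formulas for $P_\lambda$ is exponential in $\lambda_1-\lambda_n$. Macdonald's sum $P_\lambda=\sum_S\psi_Sx^S$ over semistandard tableaux has polynomial size, but it does not display the decomposition \eqref{eq:split}.

We obtain a formula that has polynomial size and displays the decomposition. An \emph{ordered pattern} $\bnu\in\OP(\mu)$ is a Gelfand--Tsetlin pattern with top row $\mu^+$, in which the top row is rearranged to $\mu$ and the other rows are rearranged arbitrarily. It has an underlying semistandard tableau $S=S(\bnu)$. Its weight $\wt_w(\bnu)$, given in Definition~\ref{def:pattern}, is, up to a normalization, $\psi_S$ times $n-1$ values of the function
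\begin{equation}\label{eq:p}
p(a,b)=\prod_{i<j}\frac{(a_i-b_j)(b_i-ta_j)}{(b_i-b_j)(a_i-ta_j)}.
\end{equation}
The same weights compute the interpolation polynomials $E^*_\mu$ of Knop \cite{KnoC} and Sahi \cite{Sah}.

\begin{theorem}\label{thm:main}
Let $\mu\in\NN^n$, $\lambda=\mu^+$, and $w\in S_n$. Then
\begin{align}
T_wE_\mu&=\sum_{\bnu\in\OP(\mu)}\wt_w(\bnu)\,x^{S},\label{eq:main}\\
T_wE^*_\mu&=\sum_{\bnu\in\OP(\mu)}\wt_w(\bnu)\prod_{i=1}^n\prod_{r=1}^{\lambda_i}\Big(x_{S(r,i)}-q^{r-1}t^{S(r,i)-n-i+1}\Big).\label{eq:main*}
\end{align}
If $\mu=\lambda$ and $w$ is the shortest permutation with $\alpha_{w_i}=\lambda_i$ for all $i$, these are formulas for $f_\alpha$ and for the interpolation ASEP polynomial $f^*_\alpha$ of \cite{BW}.
\end{theorem}

To compare sizes, call an expression
\[
\pm\,q^at^bx^\beta\prod_k(1-q^{i_k}t^{j_k})^{\pm1},\qquad a,b,i_k,j_k\in\NN,\quad (i_k,j_k)\ne(0,0),
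\]
a \emph{product term}, and say that it has \emph{queue type} if all $j_k\ge1$. The terms of \eqref{eq:Man} have queue type, as do those of the formulas for $P_\lambda$ in \cite{Len,CMW,JL}. Let $N(f)$ be the least number of product terms with sum $f$. Write $s_\lambda(1^n)$ for the number of semistandard tableaux of shape $\lambda$ with entries at most $n$, and put $C_n=1!\,2!\cdots n!$.

\begin{theorem}\label{thm:size}
Let $\mu\in\NN^n$ and $\lambda=\mu^+$.
\begin{itemize}
\item[(i)] A formula for $P_\lambda(X_n;q,t)$ as a sum of terms of queue type has at least $\prod_r\binom n{\lambda'_r}\ge n^{\lambda_1-\lambda_n}$ terms.
\item[(ii)] The sum \eqref{eq:main} has at most $C_{n-1}s_\lambda(1^n)$ nonzero summands, each a product term. We have
\[
s_\lambda(1^n)\le\sum_{\alpha^+=\lambda}N(f_\alpha)\le C_n\,s_\lambda(1^n)\le C_n(\lambda_1-\lambda_n+1)^{\binom n2},
\]
and the same bounds hold for $\sum_{w\in S_n}N(T_wE_\mu)$.
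\item[(iii)] If $3$ divides $n$, then $\sum_{\alpha^+=\lambda} N(f_\alpha)\ge n^{-2}(4/3)^ns_\lambda(1^n)$ for some $\lambda$.
\end{itemize}
\end{theorem}

For example, when $n=3$ and $\lambda=(20,10,0)$, the formula \eqref{eq:Man} has $12^{10}$ terms, and ours has at most $15972$ for all six ASEP polynomials together. We also prove \cite[Conjecture 5.6]{Man}, which gives \eqref{eq:Man} on summing over $\alpha$.

\begin{theorem}\label{thm:conj}
For every $\alpha\in\NN^n$ we have $f_\alpha=\sum_\sigma\wt(\sigma)$, summed over the sorted non-attacking tableaux of shape $\alpha^+$ and type $\alpha$.
\end{theorem}

The gain in Theorem~\ref{thm:main} has limits. It concerns formulas that split as in \eqref{eq:split}; for $P_\lambda$ alone, Macdonald's formula already has the least number of product terms. It also concerns large $\lambda$ with $n$ fixed. Finally, our terms have signs, and have denominators that cancel in the sum. Example~\ref{ex:201} shows that the branching rule we use forces both features.

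The closest earlier work on \eqref{eq:main} is that of Mironov, Morozov, and Popolitov. They found that the branching coefficients of $E_\mu$ factor, and gave explicit expressions for them; see \cite[Section 5.1]{MMP} and their earlier paper cited there. This is the case $w=\mathrm{id}$ of Proposition~\ref{prop:branch}, to which the other cases can be reduced by Lemma~\ref{lem:rot}. We therefore claim no priority for the factorization itself. We give one closed form for all $w$, with a full proof. Sawyer \cite{Saw} proved an integral analog for the Dunkl kernel. The form of \eqref{eq:p} was suggested by the weight functions of Tarasov and Varchenko (see \cite{RTV}). The symmetric version of \eqref{eq:main*} is due to Okounkov \cite{Oko}, and Ben Dali and Williams \cite{BW} expressed $f^*_\alpha$ by signed multiline queues. To our knowledge, \eqref{eq:main*} and Theorems~\ref{thm:size} and~\ref{thm:conj} are new.

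Section~\ref{sec:background} fixes conventions and states the results we quote. We prove \eqref{eq:main} in Section~\ref{sec:kernel}, and its interpolation analog \eqref{eq:main*} in Section~\ref{sec:interp}. Section~\ref{sec:mlq} compares tableaux with multiline queues and proves Theorem~\ref{thm:conj}. Section~\ref{sec:size} contains the proof of Theorem~\ref{thm:size}.

\section{Background}\label{sec:background}

\subsection{Compositions and ranks}
For $\mu\in\NN^n$, let $|\mu|=\sum_i\mu_i$. Rank the parts from largest to smallest, breaking ties from right to left, and define the \emph{spectral vector} $\bar\mu$:
\[
\rk_i(\mu)=1+\#\{j<i:\mu_j>\mu_i\}+\#\{j>i:\mu_j\ge\mu_i\},\qquad \bar\mu_i=q^{\mu_i}t^{1-\rk_i(\mu)}.
\]
If $\lambda=\mu^+$, the entry of $\bar\mu$ of rank $r$ is $A_r=q^{\lambda_r}t^{1-r}$. By the rule for ties,
\begin{equation}\label{eq:nonzero}
\bar\mu_i\ne\bar\mu_j\quad\text{and}\quad\bar\mu_i\ne t\bar\mu_j\qquad\text{for }i<j.
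\end{equation}
Put
\begin{equation}\label{eq:gamma}
\gamma_\mu=\prod_{i<j,\ \mu_i\le\mu_j}\frac{1-\bar\mu_j/\bar\mu_i}{1-t\bar\mu_j/\bar\mu_i}.
\end{equation}
Each ratio $\bar\mu_j/\bar\mu_i$ here is $q^at^b$ with $a\ge0$ and $b\ge1$.

Let $s_i$ exchange the entries in positions $i,i+1$, and let $\Phi\mu=(\mu_n+1,\mu_1,\dots,\mu_{n-1})$. Each part keeps its rank under $\Phi$, and also under $s_i$ if $\mu_i\ne\mu_{i+1}$. In these cases
\[
\overline{\Phi\mu}=(q\bar\mu_n,\bar\mu_1,\dots,\bar\mu_{n-1}),\qquad\overline{s_i\mu}=s_i\bar\mu.
\]

\subsection{Definitions of $E_\mu$ and $f_\alpha$}
We use the conventions of \cite{HHL,CMW}. The operators
\[
T_i=t-\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(1-s_i),\qquad(\omega f)(x_1,\dots,x_n)=f(qx_n,x_1,\dots,x_{n-1})
\]
act on polynomials over $\mathbb Q(q,t)$. The $T_i$ satisfy the braid relations, $(T_i-t)(T_i+1)=0$, and $T_ix_iT_i=tx_{i+1}$. For $w=w_1\cdots w_n\in S_n$, define $T_w$ by a reduced word. Then $T_wT_i=T_{ws_i}$ if $w_i<w_{i+1}$, and $T_wT_i=tT_{ws_i}+(t-1)T_w$ otherwise.

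The polynomial $E_\mu$ is homogeneous and equals $x^\mu$ plus lower terms in a partial order. Its coefficients are regular at $q=t=0$ by \cite[Theorem 3.5.1]{HHL}. We need the Knop--Sahi recursion and one Cherednik eigenvalue.

\begin{prop}[{\cite{KnoI,Sah}; see \cite{HHL,CMW}}]\label{prop:KS}
We have $E_{(0,\dots,0)}=1$, and:
\begin{itemize}
\item[(i)] $E_{s_i\mu}=\big(T_i+\frac{1-t}{1-\bar\mu_i/\bar\mu_{i+1}}\big)E_\mu$ if $\mu_i>\mu_{i+1}$, and $T_iE_\mu=tE_\mu$ if $\mu_i=\mu_{i+1}$;
\item[(ii)] $E_{\Phi\mu}=q^{\mu_n}x_1\omega^{-1}E_\mu$;
\item[(iii)] $Y_nE_\mu=\bar\mu_nE_\mu$, where $Y_n=t^{1-n}\omega T_1\cdots T_{n-1}$.
\end{itemize}
\end{prop}

Up to reversal of the indices and a power of $t$, the $T_wE_\mu$ are the permuted-basement polynomials. The ASEP polynomial is $f_\alpha=T_wE_\lambda$, with $w$ as in Theorem~\ref{thm:main}. The next two lemmas restate the recursion in the form we need.

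\begin{lemma}\label{lem:G}
Let $G_\mu=\gamma_\mu E_\mu$ and $z=\bar\mu_i/\bar\mu_{i+1}$. For all $\mu$ and $i$,
\[
\big((1-z)T_i+1-t\big)G_\mu=(1-tz)G_{s_i\mu}.
\]
\end{lemma}

\begin{proof}
If $\mu_i>\mu_{i+1}$, use Proposition~\ref{prop:KS}(i) and $\gamma_{s_i\mu}/\gamma_\mu=(1-z)/(1-tz)$. The case $\mu_i<\mu_{i+1}$ follows because
$((1-z)T_i+1-t)((1-z^{-1})T_i+1-t)=(1-tz)(1-t/z)$.
If $\mu_i=\mu_{i+1}$, then $z=1/t$ and both sides vanish.
\end{proof}

\begin{lemma}\label{lem:rot}
For $w\in S_n$, let $\widehat w=w_2\cdots w_nw_1$. Then
\[
T_wE_{\Phi\mu}=t^{\rk_n(\mu)-n+w_1-1}\,x_{w_1}T_{\widehat w}E_\mu.
\]
\end{lemma}

\begin{proof}
Parts (ii) and (iii) of Proposition~\ref{prop:KS} give $E_{\Phi\mu}=t^{\rk_n(\mu)-n}x_1T_1\cdots T_{n-1}E_\mu$. Let $j=w_1$ and write $w=s_{j-1}\cdots s_1u$ with $u_1=1$. Then $T_u$ commutes with $x_1$, and $T_uT_1\cdots T_{n-1}=T_1\cdots T_{n-1}T_{u'}$, where $u'\in S_{n-1}$ is obtained by lowering the indices in a reduced word for $u$. Since $T_ix_i=tx_{i+1}T_i^{-1}$,
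\[
T_wx_1T_1\cdots T_{n-1}=t^{j-1}x_jT_j\cdots T_{n-1}T_{u'}=t^{j-1}x_jT_{\widehat w}.\qedhere
\]
\end{proof}

\subsection{Macdonald's branching coefficients}\label{sec:psi}
For partitions $\lambda\in\NN^n$ and $\kappa\in\NN^{n-1}$, write $\kappa\prec\lambda$ if $\lambda_r\ge\kappa_r\ge\lambda_{r+1}$ for all $r$. Put $A_r=q^{\lambda_r}t^{1-r}$, $B_r=q^{\kappa_r}t^{1-r}$, and $h(u)=(tu;q)_\infty/(qu;q)_\infty$. By \cite[VI, (6.24), Example 6.2(b), and (7.13$'$)]{Mac},
\[
P_\lambda(X_n)=\sum_{\kappa\prec\lambda}\psi_{\lambda/\kappa}\,x_n^{|\lambda|-|\kappa|}P_\kappa(X_{n-1}),
\]
where
\begin{equation}\label{eq:psi}
\psi_{\lambda/\kappa}=\prod_{1\le r\le s\le n-1}\frac{h(B_r/B_s)\,h(A_r/(tA_{s+1}))}{h(A_r/B_s)\,h(B_r/(tA_{s+1}))}.
\end{equation}
For $\kappa\prec\lambda$ this is a finite product of factors $(1-q^it^j)^{\pm1}$ with $i,j\ge0$.

When we use $h$, we take $q,t\in(0,1)$ multiplicatively independent, which suffices for identities of rational functions. Let $d\ge0$. Then $h$ is holomorphic and nonzero at $q^mt^d$ for $m\ge0$. The function $1/h$ is holomorphic at $q^mt^d$ for every integer $m$, and vanishes there exactly when $d=0$ and $m<0$. So \eqref{eq:psi} makes sense for all partitions $\lambda,\kappa$, and is zero unless $\kappa\prec\lambda$.

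\subsection{Non-attacking tableaux}
The diagram $\dg(\lambda)$ has a column of height $\lambda_i$ for each $i$. The cell $u=(r,i)$ lies in row $r$ from the bottom and in column $i$, and row $r$ has length $\lambda'_r$. For $r\ge2$, put $\South(u)=(r-1,i)$, $\leg(u)=\lambda_i-r$, and $\rarm(u)=\lambda'_{r-1}-i$.

A filling $\sigma:\dg(\lambda)\to[n]$ is \emph{non-attacking} if each row has distinct entries and $\sigma(r,i)\ne\sigma(r-1,j)$ for $i<j$. It is \emph{sorted} if the top entries of columns of equal height increase from left to right. Its \emph{type} is the composition $\alpha$ with $\alpha_{\sigma(1,i)}=\lambda_i$ for $\lambda_i>0$, and with all other parts zero.

For $u\neq v$ in $[n]$, let $\langle u,v\rangle$ be the set of numbers met strictly between $u$ and $v$ when counting upward from $u$ modulo $n$. The statistic $\maj(\sigma)$ is the sum of $\leg(u)+1$ over the cells with $\sigma(u)>\sigma(\South(u))$. For a sorted non-attacking $\sigma$, the statistic $\coquinv(\sigma)$ counts the triples $(r,i,j)$ with $r\ge2$, $i<j$, $\sigma(r,i)\ne\sigma(r-1,i)$, and $\sigma(r-1,j)\in\langle\sigma(r,i),\sigma(r-1,i)\rangle$. (The degenerate triples of \cite{Man} contribute nothing when $\sigma$ is sorted.) The product in \eqref{eq:Man} is over cells above the bottom row.

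\section{The signed transition weights $p(a,b)$}\label{sec:kernel}

For a vector $b$ of length $m-1$, let $b\ins k$ be the vector of length $m$ obtained by inserting $0$ in position $k$.

\begin{defn}\label{def:pattern}
An \emph{ordered pattern} $\bnu\in\OP(\mu)$ is a sequence $\nu^{(m)}\in\NN^m$, $1\le m\le n$, with $\nu^{(n)}=\mu$, whose rearrangements $\lambda^{(m)}=(\nu^{(m)})^+$ satisfy $\lambda^{(m-1)}\prec\lambda^{(m)}$. Let $S(r,i)$ be the least $m\ge i$ with $r\le\lambda^{(m)}_i$. Then $S=S(\bnu)$ is a semistandard tableau of shape $\mu^+$, drawn transposed. Put $x^S=\prod_ux_{S(u)}$ and $\psi_S=\prod_{m\ge2}\psi_{\lambda^{(m)}/\lambda^{(m-1)}}$.

For $w\in S_n$, let $k_m$ be the position of $m$ in the subword of $w$ formed by the letters $1,\dots,m$. Define
\[
\wt_w(\bnu)=\frac{\psi_S}{\gamma_\mu}\prod_{m=2}^np\Big(\overline{\nu^{(m)}},\ \overline{\nu^{(m-1)}}{}\ins{k_m}\Big).
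\]
\end{defn}

No denominator vanishes, by \eqref{eq:nonzero}. The weight is a product of the one-step coefficients
\begin{equation}\label{eq:c}
c_k(\mu,\nu)=\frac{\gamma_\nu}{\gamma_\mu}\,\psi_{\mu^+/\nu^+}\;p(\bar\mu,\bar\nu\ins k),\qquad\mu\in\NN^n,\ \nu\in\NN^{n-1},\ 1\le k\le n,
\end{equation}
taken for successive values of $n$. So \eqref{eq:main} will follow from a branching rule.

\begin{prop}\label{prop:branch}
Let $w\in S_n$ have $w_k=n$, and let $w'\in S_{n-1}$ be obtained by deleting the letter $n$. Then
\begin{equation}\label{eq:branch}
T_wE_\mu(X_n)=\sum_{\nu\in\NN^{n-1}}c_k(\mu,\nu)\,x_n^{|\mu|-|\nu|}\,T_{w'}E_\nu(X_{n-1}).
\end{equation}
\end{prop}

\begin{example}\label{ex:201}
For $f_{(2,0,1)}$ we take $\mu=(2,1,0)$ and $w=132$. Here $\bar\mu=(q^2,q/t,t^{-2})$ and $k=2$, and only $\nu=(2,0)$ and $\nu=(1,1)$ contribute. The first has coefficient $1$. For the second, $\bar\nu\ins2=(q/t,0,q)$ and
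\[
p=-\frac{q(1-t)}{1-q^2t},\qquad\psi=\frac{(1-t^2)(1-q^2t)}{(1-qt)(1-qt^2)},\qquad\gamma_\nu=\frac1{1+t}.
\]
Since $E_{(2,0)}=x_1^2+\frac{q(1-t)}{1-qt}x_1x_2$ and $E_{(1,1)}=x_1x_2$,
\[
f_{(2,0,1)}=x_3E_{(2,0)}-\frac{q(1-t)^2}{(1-qt)(1-qt^2)}\,x_3E_{(1,1)}=x_1^2x_3+\frac{qt(1-t)}{1-qt^2}\,x_1x_2x_3.
\]
Both $E_{(2,0)}$ and $E_{(1,1)}$ are ASEP polynomials. Thus branching into either basis produces a negative coefficient and the extra denominator $1-qt$.
\end{example}

We check that the right side of \eqref{eq:branch} obeys Lemmas~\ref{lem:G} and~\ref{lem:rot}. The first identity below says that $p$ is a signed probability distribution. It is a case of a determinant of Krattenthaler \cite[Lemma 3]{Kra}.

\begin{lemma}\label{lem:p}
Let $a,b$ be vectors of $n$ indeterminates. Then $\sum_{u\in S_n}p(a,ub)=1$. Moreover, with $z=a_i/a_{i+1}$,
\begin{equation}\label{eq:exchange}
(1-tz)\,p(s_ia,b)=(1-t)\frac{b_i-zb_{i+1}}{b_i-b_{i+1}}\,p(a,b)+(1-z)\frac{b_i-tb_{i+1}}{b_i-b_{i+1}}\,p(a,s_ib).
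\end{equation}
\end{lemma}

\begin{proof}
The numerator of $p(a,b)$ has degree $n-1$ in each $b_j$. Its antisymmetrization in $b$ is therefore $\prod_{i<j}(b_i-b_j)$ times a function of $a$, so the sum does not depend on $b$. At $b=a$ we have $p(a,a)=1$, and every other term has a factor $a_i-a_i$.

The product of the factors of \eqref{eq:p} indexed by pairs other than $(i,i+1)$ is symmetric in $a_i,a_{i+1}$ and in $b_i,b_{i+1}$. So it suffices to prove \eqref{eq:exchange} for $n=2$. Using $p(a,s_1b)=1-p(a,b)$, the right side becomes $(z-t)p(a,b)+(1-z)\frac{b_1-tb_2}{b_1-b_2}$. After multiplication by $a_2(b_1-b_2)$, the claim is
\[
(a_2-b_2)(b_1-ta_1)=(a_1-b_2)(b_1-ta_2)+(a_2-a_1)(b_1-tb_2),
\]
which holds on expanding.
\end{proof}

\begin{lemma}\label{lem:vanish}
Let $\kappa\prec\mu^+$, and let $b$ be a rearrangement of $(B_1,\dots,B_{n-1},0)$. If $\kappa_r=\kappa_{r+1}$ and $B_r$ stands to the left of $B_{r+1}$ in $b$, then $p(\bar\mu,b)=0$.
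\end{lemma}

\begin{proof}
Let $a=\bar\mu$, $b_i=B_r$, and $b_j=B_{r+1}$, so $i<j$. Interlacing gives $A_{r+1}=B_{r+1}=B_r/t$. Let $a_m=A_{r+1}$. If $m<j$, the factor $a_m-b_j$ vanishes. Otherwise $m>i$, and the factor $b_i-ta_m$ vanishes.
\end{proof}

\begin{lemma}\label{lem:crot}
Let $\rho=\rk_n(\mu)$, $\tau=\rk_{n-1}(\nu)$, and $1\le k<n$. Then
\begin{itemize}
\item[(i)] $c_1(\Phi\mu,\nu)=t^{\rho-1}c_n(\mu,\nu)$;
\item[(ii)] $c_{k+1}(\Phi\mu,\Phi\nu)=t^{\rho-\tau-1}c_k(\mu,\nu)$;
\item[(iii)] $c_{k+1}(\Phi\mu,\nu)=0$ if $\nu_1=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For any $1\le k\le n$, put $a=\bar\mu$ and $b=\bar\nu\ins k$. Each $a_i$ has a rank in $[n]$, and each $b_j$ with $j\ne k$ has a rank in $[n-1]$. Grouping the factors of \eqref{eq:p}, \eqref{eq:gamma}, and \eqref{eq:psi} by pairs of entries gives
\begin{equation}\label{eq:pairs}
c_k(\mu,\nu)=h(1)^{n-1}\,t^{n-k}\prod_{i\ne k}\frac{a_i}{b_i}\ \prod_{i<j}U_{ij}\prod_{\substack{i<j\\i,j\ne k}}V_{ij}\ \prod_i\prod_{j\ne k}\frac{L_{ij}}{H_{ij}},
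\end{equation}
where
\begin{align*}
U_{ij}&=\begin{cases}h(a_i/(ta_j))/(a_i-ta_j),&\rk a_i<\rk a_j,\\ h(a_j/(ta_i))/(a_i-a_j),&\rk a_i>\rk a_j,\end{cases}\\
V_{ij}&=\begin{cases}h(b_i/b_j)/(b_i-b_j),&\rk b_i<\rk b_j,\\ h(b_j/b_i)/(b_i-tb_j),&\rk b_i>\rk b_j,\end{cases}\\
L_{ij}&=\begin{cases}a_i-b_j,&i<j,\\1,&i=j,\\b_j-ta_i,&i>j,\end{cases}
\qquad
H_{ij}=\begin{cases}h(a_i/b_j),&\rk a_i\le\rk b_j,\\h(b_j/(ta_i)),&\rk a_i>\rk b_j.\end{cases}
\end{align*}
Keep the ranks fixed and regard the nonzero entries as independent variables. Then \eqref{eq:pairs} is meromorphic. By \eqref{eq:nonzero} and Section~\ref{sec:psi}, it is holomorphic at every pair of spectral vectors with these ranks. Since $\Phi$ preserves ranks, we may prove (i) and (ii) for independent variables.

Suppose that one entry of a pair is moved from position $n$ to position $1$ and multiplied by $q$, while the other is shifted one place to the right. Using $h(qu)=\frac{1-qu}{1-tu}h(u)$, the factor attached to the pair is multiplied by the constant in the following table.
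\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c||c|c|c}
factor&moved entry&condition&if true&if false\\\hline
$U$&$a_n$&$\rk a_n<\rk a_i$&$-1/t$&$-t/q$\\
$V$&$b_n$&$\rk b_n<\rk b_j$&$-1$&$-1/q$\\
$L/H$&$a_n$&$\rk a_n\le\rk b_j$&$-1$&$-q/t$\\
$L/H$&$b_n$&$\rk a_i\le\rk b_n$&$-q$&$-t$
\end{tabular}
\end{center}
For instance, the first constant is
\[
\frac{h(qa_n/(ta_i))}{h(a_n/(ta_i))}\cdot\frac{a_i-a_n}{qa_n-ta_i}=\frac{ta_i-qa_n}{t(a_i-a_n)}\cdot\frac{a_i-a_n}{qa_n-ta_i}=-\frac1t,
\]
and each of the others is a single application of the same identity.

In (i), $a_n$ moves together with the inserted zero. The factors $t^{n-k}$, $U$, and $L/H$ contribute
\[
t^{n-1}\cdot(-1/t)^{n-\rho}(-t/q)^{\rho-1}\cdot(-1)^{n-\rho}(-q/t)^{\rho-1}=t^{\rho-1}.
\]
In (ii), $a_n$ and $b_n$ move together, so $a_n/b_n$ and $L_{nn}/H_{nn}$ do not change. Let $\epsilon=1$ if $\tau<\rho$, and $\epsilon=0$ otherwise. The factor $t^{n-k}$ contributes $t^{-1}$. The four rows of the table contribute
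\begin{gather*}
(-1)^{n-1}t^{\rho-n}(t/q)^{\rho-1},\qquad(-1)^{n-2}q^{1-\tau},\\
(-1)^{n-2}(q/t)^{\rho-1-\epsilon},\qquad(-1)^{n-1}q^{\tau-1+\epsilon}t^{n-\tau-\epsilon}.
\end{gather*}
The total is $t^{\rho-\tau-1}$.

For (iii), we may assume $\nu^+\prec(\Phi\mu)^+$. Then $\Phi\mu$ has a zero part, which is not its first part. So $t^{1-n}$ occurs in $\overline{\Phi\mu}$ in some position $j>1$. The first entry of $\bar\nu\ins{k+1}$ is $t^{2-n}$, and hence the factor of $p$ indexed by $(1,j)$ vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:branch}]
We prove \eqref{eq:branch} for all $w$ at once, by induction on $|\mu|$ and then on the position of the first nonzero part of $\mu$. It suffices to treat $\mu=0$, to pass from $\mu$ to $\Phi\mu$, and to pass from $\mu$ to $s_i\mu$ when $\mu_i>\mu_{i+1}$.

\smallskip
\noindent\emph{The case $\mu=0$.} Only $\nu=0$ occurs, with $\psi=1$. As $T_w1=t^{n-k}T_{w'}1$, we need $c_k(0,0)=t^{n-k}$. Here $a_i=t^{i-n}$ and $\bar\nu_i=ta_i$. For $k=n$, the factors of $p$ with $j<n$ equal $1$. The remaining ones give $\prod_{i<n}\frac{a_i-a_n}{a_i-ta_n}=\gamma_\mu/\gamma_\nu$, so $c_n=1$. Moving the zero from position $k+1$ to position $k$ changes the factor indexed by $(k,k+1)$ from $1/(1+t)$ to $t/(1+t)$, and preserves the product of the others. Hence $c_k=tc_{k+1}$.

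\smallskip
\noindent\emph{From $\mu$ to $\Phi\mu$.} Let $\rho=\rk_n(\mu)$. If $w_1=n$, then $T_wE_{\Phi\mu}=t^{\rho-1}x_nT_{\widehat w}E_\mu$ and $(\widehat w)'=w'$, so Lemma~\ref{lem:crot}(i) gives the claim. If $w_{k+1}=n$ with $k\ge1$, then $\widehat w_k=n$ and $(\widehat w)'=\widehat{w'}$. Apply Lemma~\ref{lem:rot} in $n$ variables, then the induction hypothesis, and then Lemma~\ref{lem:rot} in $n-1$ variables. This gives
\[
T_wE_{\Phi\mu}=\sum_\nu t^{\rho-\rk_{n-1}(\nu)-1}c_k(\mu,\nu)\,x_n^{|\mu|-|\nu|}\,T_{w'}E_{\Phi\nu}.
\]
The compositions $\Phi\nu$ are exactly those with positive first part. The claim now follows from Lemma~\ref{lem:crot}(ii) and (iii).

\smallskip
\noindent\emph{From $\mu$ to $s_i\mu$.} Let $a=\bar\mu$ and $z=a_i/a_{i+1}$. In terms of $G$, the hypothesis reads
\[
T_wG_\mu=\sum_{\nu^+\prec\mu^+}\psi_{\mu^+/\nu^+}\,p(a,\bar\nu\ins k)\,x_n^{|\mu|-|\nu|}\,T_{w'}G_\nu.
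\]
By Lemma~\ref{lem:G}, $(1-tz)T_wG_{s_i\mu}=(1-z)T_wT_iG_\mu+(1-t)T_wG_\mu$, and $1-tz\ne0$. Fix $\nu$ and put $b=\bar\nu\ins k$. We show that the coefficient of $\psi_{\mu^+/\nu^+}x_n^{|\mu|-|\nu|}T_{w'}G_\nu$ in this expression is the right side of \eqref{eq:exchange}. This will complete the step.

If $k=i+1$, then $T_wT_i=T_{ws_i}$ and $(ws_i)'=w'$. The coefficient is $(1-t)p(a,b)+(1-z)p(a,s_ib)$, as required, since $b_{i+1}=0$.

If $k=i$, then $T_wT_i=tT_{ws_i}+(t-1)T_w$. The coefficient is $(1-t)zp(a,b)+t(1-z)p(a,s_ib)$, as required, since $b_i=0$.

Otherwise, let $j,j+1$ be the positions of $w_i,w_{i+1}$ in $w'$. Then $(ws_i)'=w's_j$, and $w$ has an ascent at $i$ exactly when $w'$ has one at $j$. So $T_wT_iG_\mu$ has the same expansion as $T_wG_\mu$, with $T_{w'}T_j$ in place of $T_{w'}$. Put $y=b_i/b_{i+1}=\bar\nu_j/\bar\nu_{j+1}$. Lemma~\ref{lem:G} gives
\[
\big((1-z)T_j+1-t\big)G_\nu=(1-t)\frac{z-y}{1-y}G_\nu+(1-z)\frac{1-ty}{1-y}G_{s_j\nu}.
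\]
If $\nu_j\ne\nu_{j+1}$, the contributions of $\nu$ and $s_j\nu$ are the two terms on the right of \eqref{eq:exchange}. If $\nu_j=\nu_{j+1}$, then $ty=1$ and we obtain only the first term. But in this case $p(a,s_ib)=0$ by Lemma~\ref{lem:vanish}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Apply Proposition~\ref{prop:branch} in $n,n-1,\dots,2$ variables. In one variable $E_{(m)}=x_1^m$ and $\gamma_{(m)}=1$. The factors $\gamma$ telescope to $1/\gamma_\mu$.
\end{proof}

Summing over $w$ recovers Macdonald's formula one tableau at a time.

\begin{cor}\label{cor:sum}
For each semistandard tableau $S$ of shape $\lambda=\mu^+$ with entries at most $n$,
\[
\sum_{w\in S_n}\ \sum_{S(\bnu)=S}\wt_w(\bnu)=\frac{\psi_S}{\gamma_\mu}.
\]
In particular, $\sum_wT_wE_\mu=P_\lambda/\gamma_\mu$.
\end{cor}

\begin{proof}
The map $w\mapsto(k_2,\dots,k_n)$ is a bijection onto $[2]\times\dots\times[n]$. Fix $\nu^{(m)}$ and $\lambda^{(m-1)}$. As $k_m$ and $\nu^{(m-1)}$ vary, the second argument of the $m$th factor $p$ runs over all rearrangements other than those in Lemma~\ref{lem:vanish}. These factors therefore sum to $1$, by Lemma~\ref{lem:p}. Apply this for $m=2,\dots,n$ in turn.
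\end{proof}

\section{A compact formula for the interpolation polynomials}\label{sec:interp}

We use the following results of Knop \cite{KnoC} and Sahi \cite{Sah}, in the conventions of \cite{BW}. A polynomial of degree at most $d$ is determined by its values at the points $\bar\eta$ with $\eta\in\NN^n$ and $|\eta|\le d$. There is a unique polynomial $E^*_\mu$ of degree $|\mu|$ in which $x^\mu$ has coefficient $1$ and which vanishes at all $\bar\eta$ with $|\eta|\le|\mu|$ and $\eta\ne\mu$. Its top homogeneous part is $E_\mu$.

Let $\Lambda$ be the linear map $E_\mu\mapsto E^*_\mu$. For $f$ homogeneous of degree $d$, $\Lambda f$ is thus the unique polynomial with top part $f$ that vanishes at all $\bar\eta$ with $|\eta|<d$. It follows that
\begin{equation}\label{eq:Lambda}
\Lambda T_i=T_i\Lambda,\qquad\Lambda(x_nE_\mu)=(x_n-\bar\mu_n)\Lambda E_\mu.
\end{equation}
The second identity is immediate. For the first, $(T_ig)(\bar\eta)$ is a combination of $g(\bar\eta)$ and $g(s_i\bar\eta)$. Either $s_i\bar\eta=\overline{s_i\eta}$, or $t\bar\eta_i=\bar\eta_{i+1}$ and the coefficient of $g(s_i\bar\eta)$ is zero. So $T_i$ preserves the vanishing conditions.

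In $n-1$ variables we use the rescaled map $\widetilde\Lambda E_\nu=t^{-|\nu|}E^*_\nu(tx_1,\dots,tx_{n-1})$. It commutes with $T_1,\dots,T_{n-2}$, and
\begin{equation}\label{eq:Lambda2}
\widetilde\Lambda(x_{n-1}E_\nu)=(x_{n-1}-\bar\nu_{n-1}/t)\,\widetilde\Lambda E_\nu.
\end{equation}

Let $\mathcal V_\lambda$ be the span of the $E_\mu$ with $\mu^+=\lambda$. By Lemma~\ref{lem:G} it is stable under the $T_i$. Put $\Pi_\lambda(y)=\prod_i\prod_{r=1}^{\lambda_i}(y-q^{r-1}t^{1-i})$. Lemma~\ref{lem:rot} with $\widehat w=\mathrm{id}$, and the preservation of ranks under $\Phi$, give
\begin{equation}\label{eq:raise}
x_nE_\mu\in\mathcal V_{(\Phi\mu)^+},\qquad\Pi_{(\Phi\mu)^+}(y)=(y-\bar\mu_n)\Pi_{\mu^+}(y).
\end{equation}
The same holds in $n-1$ variables. Finally, let $R$ be the substitution $x_n=1$, and let $g_\kappa$ denote the component in $\mathcal V_\kappa$ of a polynomial $g$ in $X_{n-1}$.

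\begin{prop}\label{prop:lift}
For $f\in\mathcal V_\lambda$,
\[
\Lambda f=\sum_\kappa\frac{\Pi_\lambda(x_n)}{\Pi_\kappa(x_n)}\,\widetilde\Lambda\big((Rf)_\kappa\big).
\]
\end{prop}

\begin{proof}
Let $\Lambda'$ be the linear map defined by the right side. Both $\Lambda$ and $\Lambda'$ fix $1$ and commute with $T_1,\dots,T_{n-2}$. Assume that they agree in degree $d$, and write $T=T_{n-1}$. Since $x_iT_i=tT_i^{-1}x_{i+1}$, the polynomials of degree $d+1$ are generated under $T_1^{\pm1},\dots,T_{n-2}^{\pm1}$ by the $x_nE_\mu$ and $x_{n-1}TE_\mu$ with $|\mu|=d$. Fix such a $\mu$, and let $\lambda=\mu^+$ and $a=\bar\mu_n$.

By \eqref{eq:raise}, $\Lambda'(x_nE_\mu)=(x_n-a)\Lambda'E_\mu$. This equals $\Lambda(x_nE_\mu)$ by \eqref{eq:Lambda}.

Now let $g=x_{n-1}TE_\mu=tT^{-1}x_nE_\mu$, which lies in $\mathcal V_{(\Phi\mu)^+}$. Write
\[
RTE_\mu=\sum_\nu d_\nu E_\nu,\qquad b_\nu=\bar\nu_{n-1},\qquad F_\nu=d_\nu\frac{\Pi_\lambda(x_n)}{\Pi_{\nu^+}(x_n)}\widetilde\Lambda E_\nu.
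\]
By \eqref{eq:Lambda2} and \eqref{eq:raise},
\begin{equation}\label{eq:g1}
\Lambda'g=\sum_\nu\frac{x_n-a}{x_n-b_\nu}\,(x_{n-1}-b_\nu/t)\,F_\nu.
\end{equation}
On the other hand, \eqref{eq:Lambda} and the induction hypothesis give
\begin{equation}\label{eq:g2}
\Lambda g=tT^{-1}(x_n-a)\Lambda E_\mu=x_{n-1}\sum_\nu F_\nu-\Lambda'(atT^{-1}E_\mu).
\end{equation}
To compute the last term, note that the definition of $T$ and the relation $tT^{-1}=T+1-t$ give
\[
R\,(tT^{-1}-x_{n-1}T)=(1-tx_{n-1})Rs_{n-1}.
\]
Also $Rs_{n-1}\omega=\omega'R$, where $\omega'$ is the shift operator in $n-1$ variables. Hence $Rs_{n-1}Y_n=t^{-1}Y_{n-1}RT$, where $Y_{n-1}$ is the operator of Proposition~\ref{prop:KS}(iii) in $n-1$ variables. Applying the displayed identity to $Y_nE_\mu=aE_\mu$, we obtain
\[
R(atT^{-1}E_\mu)=\sum_\nu d_\nu\big((a-b_\nu)x_{n-1}E_\nu+(b_\nu/t)E_\nu\big).
\]
Therefore
\[
\Lambda'(atT^{-1}E_\mu)=\sum_\nu\Big(\frac{a-b_\nu}{x_n-b_\nu}(x_{n-1}-b_\nu/t)+b_\nu/t\Big)F_\nu.
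\]
Substituting this into \eqref{eq:g2} gives the right side of \eqref{eq:g1}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main*}]
Take $f=T_wE_\mu$ in Proposition~\ref{prop:lift}. By Proposition~\ref{prop:branch},
\[
T_wE^*_\mu=\sum_\nu c_k(\mu,\nu)\,\frac{\Pi_{\mu^+}(x_n)}{\Pi_{\nu^+}(x_n)}\;t^{-|\nu|}(T_{w'}E^*_\nu)(tx_1,\dots,tx_{n-1}).
\]
Iterate, ending with $E^*_{(m)}=\Pi_{(m)}(x_1)$. A cell $(r,i)$ with entry $m$ undergoes $n-m$ rescalings, so it contributes $x_m-q^{r-1}t^{1-i-(n-m)}$. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Comparison to multiline queues}\label{sec:mlq}

Fix a parameter $z$ and a set $V\subseteq[n]$. For $u\ne v$ in $[n]$, put $e(u,v;V)=t^{|V\cap\langle u,v\rangle|}$ if $u<v$, and $e(u,v;V)=zt^{|V\cap\langle u,v\rangle|}$ if $u>v$. For $v\in V$, the weight of pairing $u$ with $v$ is
\[
\theta_z(u,v;V)=\begin{cases}\delta_{uv},&u\in V,\\[2pt]\dfrac{(1-t)\,e(u,v;V)}{1-zt^{|V|}},&u\notin V.\end{cases}
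\]
For distinct $u_1,\dots,u_m\in[n]$ and an $m$-element set $C\subseteq V$, define
\[
\Theta_z(u_1,\dots,u_m;C,V)=\sum_{(v_1,\dots,v_m)}\ \prod_{i=1}^m\theta_z\big(u_i,v_i;V\setminus\{v_1,\dots,v_{i-1}\}\big),
\]
summed over the orderings of $C$.

\begin{lemma}\label{lem:order}
The quantity $\Theta_z(u_1,\dots,u_m;C,V)$ is symmetric in $u_1,\dots,u_m$.
\end{lemma}

When no $u_i$ lies in $V$, this is \cite[Lemma 2.1]{CMW}. The freedom to choose the order at $z=1$ is part of Martin's construction \cite{Mar}, and the probabilistic operators of \cite[Proposition 3.5]{Man} carry out a related exchange on tableaux. We give a direct proof.

\begin{proof}
To exchange $u_i$ and $u_{i+1}$, fix the set $\{v_i,v_{i+1}\}$ and all the other $v_j$. This reduces the lemma to $m=2$. Call the two letters $u,u'$, and let $K=|V|$. If both lie in $V$, both orders give $1$ when $C=\{u,u'\}$ and $0$ otherwise.

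Suppose $u\in V$ and $u'\notin V$. Both orders give $0$ unless $C=\{u,v\}$ for some $v$. With $V'=V\setminus\{u\}$, we must then show
\[
\theta_z(u',v;V)+\theta_z(u',u;V)\,\theta_z(u,v;V')=\theta_z(u',v;V').
\]
Let $e_0=e(u',v;V')$, and count upward from $u'$. If we meet $v$ before $u$, then $e(u',v;V)=e_0$ and $e(u',u;V)e(u,v;V')=zt^{K-1}e_0$. If we meet $u$ first, these two quantities are $te_0$ and $e_0$. The claim follows from
\[
1+\frac{(1-t)zt^{K-1}}{1-zt^{K-1}}=t+\frac{1-t}{1-zt^{K-1}}=\frac{1-zt^K}{1-zt^{K-1}}.
\]

Finally, suppose $u,u'\notin V$ and $C=\{c,d\}$. Abbreviate $e(\cdot,\cdot;V)$ to $e(\cdot,\cdot)$. Up to a factor independent of the order, $\Theta_z$ equals
\[
e(u,c)\,e(u',d;V\setminus\{c\})+e(u,d)\,e(u',c;V\setminus\{d\}).
\]
If both $u$ and $u'$ meet $c$ before $d$, this is $(1+t)e(u,c)e(u',c)e(c,d)$. If $u$ meets $c$ first and $u'$ meets $d$ first, it is $(1+zt^{K-1})e(u,c)e(u',d)$, because $e(c,d)e(d,c)=zt^{K-2}$. The other cases follow by exchanging $c$ and $d$. In every case the order of $u,u'$ does not matter.
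\end{proof}

We now recall the formula of \cite[Theorem 1.25 and Lemma 1.26]{CMW}. A multiline queue of type $\alpha$ has rows $\beta^{(1)}=\alpha,\beta^{(2)},\dots,\beta^{(\lambda_1)}$. Here $\beta^{(r)}$ is a rearrangement of $\lambda=\alpha^+$ in which the parts less than $r$ are replaced by zeros. A nonzero entry $\beta^{(r)}_y$ is a ball at site $y$ with that label, and has weight $x_y$. Each ball in row $r\ge2$ is paired with a ball of the same label in row $r-1$, the labels being treated in decreasing order. Within the label $\ell$, the balls lying above an unpaired ball come first, and must be paired with it. The others follow from right to left. Pairing $u$ with $v$ has weight $\theta_{q^{\ell-r+1}}(u,v;V)$, where $V$ is the set of sites of unpaired balls in row $r-1$ at that moment. The total weight of the queues of type $\alpha$ is $f_\alpha$.

Put $C_\ell=\{y:\beta^{(r-1)}_y=\ell\}$ and $V_\ell=\{y:0<\beta^{(r-1)}_y\le\ell\}$. By Lemma~\ref{lem:order}, we may define
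\[
M_r(\beta^{(r)},\beta^{(r-1)})=\prod_{\ell\ge r}\Theta_{q^{\ell-r+1}}\big(\{y:\beta^{(r)}_y=\ell\};C_\ell,V_\ell\big)
\]
without choosing an order on the balls. The formula of \cite{CMW} becomes
\begin{equation}\label{eq:mlq}
f_\alpha=\sum_{\beta^{(2)},\dots,\beta^{(\lambda_1)}}\ \prod_{r\ge1}\prod_{\beta^{(r)}_y>0}x_y\ \prod_{r\ge2}M_r(\beta^{(r)},\beta^{(r-1)}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Let $\sigma$ be a sorted filling whose rows have distinct entries. Define its row types by $\beta^{(r)}_{\sigma(r,i)}=\lambda_i$, with all other parts zero. Thus $\beta^{(1)}=\type(\sigma)$. Let $u$ and $v$ be the words in rows $r$ and $r-1$, and consider
\begin{equation}\label{eq:tworow}
\prod_{i=1}^{\lambda'_r}\theta_{q^{\lambda_i-r+1}}\big(u_i,v_i;\{v_i,v_{i+1},\dots,v_{\lambda'_{r-1}}\}\big).
\end{equation}
This vanishes exactly when $u_i=v_j$ for some $i<j$, that is, when the two rows violate the non-attacking condition. Otherwise it is the contribution of the two rows to the coefficient of $x^\sigma$ in $\wt(\sigma)$. Indeed, the set in \eqref{eq:tworow} has $\rarm(r,i)+1$ elements, and the factor $e$ records $\maj$ and $\coquinv$.

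Fix $u$ and $\beta^{(r-1)}$. The entries of $v$ in the columns of height $r-1$ are determined by the sorting condition. For each $\ell\ge r$, its entries in the columns of height $\ell$ form an arbitrary ordering of $C_\ell$. So the sum of \eqref{eq:tworow} over $v$ is $M_r(\beta^{(r)},\beta^{(r-1)})$. By Lemma~\ref{lem:order}, it depends on $u$ only through $\beta^{(r)}$.

Now fix all the row types, and sum over row $1$, then over row $2$, and so on. The top row is determined by its type. The result is the corresponding term of \eqref{eq:mlq}.
\end{proof}

\section{The number of terms}\label{sec:size}

\begin{lemma}\label{lem:term}
Every nonzero $c_k(\mu,\nu)$ is a product term.
\end{lemma}

\begin{proof}
Since $\nu^+\prec\mu^+$, the exponents of both $q$ and $t$ weakly decrease along the sequence
\[
tA_1,\ A_1,\ B_1,\ tA_2,\ A_2,\ B_2,\ \dots,\ tA_n,\ A_n.
\]
Each factor of $p(\bar\mu,\bar\nu\ins k)$ is, up to sign, a member of this sequence or a difference of two members. Together with the descriptions of $\gamma$ and $\psi$ in Section~\ref{sec:background}, this shows that
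\[
c_k(\mu,\nu)=\pm q^at^b\prod(1-q^it^j)^{\pm1},\qquad a,b\in\mathbb Z,\quad i,j\ge0.
\]
It remains to show $a,b\ge0$. Let $\mathcal O$ be the ring of rational functions regular at $q=t=0$. By unitriangularity, the $E_\nu$ form an $\mathcal O$-basis of $\mathcal O[X_{n-1}]$. Apply \eqref{eq:branch} with $w'=\mathrm{id}$. Its left side has coefficients in $\mathcal O$, so $c_k(\mu,\nu)\in\mathcal O$. The factors $1-q^it^j$ are units in $\mathcal O$, and hence $a,b\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
We use $P_\lambda(X_n;1,t)=e_{\lambda'}$ and $P_\lambda(X_n;0,0)=s_\lambda$; see \cite[VI, (4.14)]{Mac}.

(i) Set $x_1=\dots=x_n=q=1$ and $t=0$. Each term of queue type becomes $0$ or $\pm1$, while $P_\lambda$ becomes $\prod_r\binom n{\lambda'_r}$. For $\lambda_n<r\le\lambda_1$ we have $0<\lambda'_r<n$, so the $r$th factor is at least $n$.

(ii) A semistandard tableau underlies at most $C_{n-1}$ patterns in $\OP(\mu)$. Each nonzero summand is a product term by Lemma~\ref{lem:term}. There are at most $n!$ choices of $\alpha$ or $w$, which gives the upper bounds. A Gelfand--Tsetlin pattern has $\binom n2$ entries below its top row, all between $\lambda_n$ and $\lambda_1$, which gives the last inequality.

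For the lower bounds, set $x_1=\dots=x_n=1$ and $q=t=0$. Every product term becomes $0$ or $\pm1$. Both $\sum_\alpha f_\alpha$ and $\sum_wT_wE_\mu$ become $s_\lambda(1^n)$, by \eqref{eq:split} and Corollary~\ref{cor:sum}, since $\gamma_\mu$ becomes $1$.

(iii) Let $n=3m$, and let $\lambda$ have $m$ parts equal to each of $2,1,0$. In \eqref{eq:mlq}, the second row can be any $m$-element subset of the $2m$ sites $y$ with $\alpha_y\ne1$. Each choice has positive weight for $0<q,t<1$ and gives a different monomial. So $N(f_\alpha)\ge\binom{2m}m$ for each of the $\binom{3m}m\binom{2m}m$ compositions $\alpha$. A semistandard tableau is determined by the sets of entries in the two rows of $\dg(\lambda)$, so $s_\lambda(1^n)\le\binom{3m}m^2$. Therefore
\[
\frac{\sum_\alpha N(f_\alpha)}{s_\lambda(1^n)}\ge\frac{\binom{2m}m^2}{\binom{3m}m}\ge\frac{16^m}{(2m+1)^2(27/4)^m}\ge\frac{(4/3)^n}{n^2}.\qedhere
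\]
\end{proof}

\begin{example}
Let $n=3$ and $\lambda=(2m,m,0)$ with $m\ge1$. Every filling is sorted, and there are $6$ choices for the bottom row. If row $r\ge2$ of a non-attacking filling is chosen from left to right, each entry has $n-\lambda'_{r-1}+1$ possible values. So \eqref{eq:Man} has $6\cdot4^{m-1}\cdot2\cdot3^{m-1}=12^m$ terms. Since $\lambda$ has distinct parts, the formulas of \cite{Len,CMW,JL} have the same number. On the other hand, $s_\lambda(1^3)=(m+1)^3$, so \eqref{eq:main} gives all six ASEP polynomials with at most $12(m+1)^3$ terms.
\end{example}

Theorem~\ref{thm:conj} is free of signs but has exponential size, and Theorem~\ref{thm:main} has polynomial size but has signs. We have not been able to obtain both properties at once.

\begin{question}
For fixed $n$, can every $f_\alpha$ be written as an explicit sum of polynomially many product terms, all with positive sign? By Theorem~\ref{thm:size}(i), factors $1-q^i$ would have to appear. By Example~\ref{ex:201}, such a formula cannot come from branching into ASEP polynomials or nonsymmetric Macdonald polynomials.
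\end{question}

\end{document}
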